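\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\td}{td}

\title{Global rigidity of 3-dimensional direction frameworks with unknown headings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a set of points in 3-space, and sensors which record the directions of the lines through certain pairs of points. Each sensor knows which way is up but has no compass, so its readings are only defined up to a common rotation about the vertical. We determine when such readings fix a generic set of points uniquely, up to translation, dilation and rotation about the vertical. The answer depends only on the underlying edge-coloured graph, and can be found in polynomial time. Along the way we characterise generic rigidity, by means of a formula for the rank of the rigidity matrix.
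\end{abstract}

\section{Introduction}\label{sec:intro}

A basic problem in network localisation is to decide, from the pattern of measurements alone, whether the measurements determine the shape of the network. For directions read in a single coordinate frame the constraints are linear and the problem is well understood. Cameras and aerial robots, however, usually do not share a frame. They can find the vertical from gravity, but each has its own unknown heading. We will solve the problem in this setting.

Throughout, $G=(V,E)$ is a graph with at least one edge and with no loops or isolated vertices. Parallel edges are allowed. The edge set is partitioned into $k$ non-empty {\em classes}, one for each sensor. A {\em framework} $(G,p)$, or {\em realisation} of $G$, is given by a map $p:V\to\R^3$ which takes distinct values on adjacent vertices. By a {\em rotation} we always mean a rotation about the vertical axis. Frameworks $(G,p)$ and $(G,q)$ are {\em equivalent} if, for each class, there is a rotation $R$ such that $q(u)-q(v)$ is a scalar multiple of $R(p(u)-p(v))$ for every edge $uv$ of that class. They are {\em similar} if $q=\lambda Rp+b$ for a rotation $R$, a real number $\lambda\neq0$ and a vector $b$. We call $(G,p)$ {\em globally rigid} if every equivalent framework is similar to it, and {\em rigid} if this holds in some neighbourhood of $p$. It is {\em generic} if the $3|V|$ coordinates of $p$ are algebraically independent over $\Q$.

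When $k=1$, rigidity and global rigidity coincide, and were characterised by Whiteley \cite{W}. The study of which patterns of direction, bearing and angle measurements determine a formation was taken up by Eren, Whiteley, Morse, Belhumeur and Anderson \cite{E}. When each class consists of the edges observed from one vertex, our model is known as bearing rigidity in $\R^3\times S^1$, see \cite{SFZR,MCZ}, where rigidity is tested through the rank of a matrix. Individual small graphs have been solved in computer vision, see for example \cite{FTP}. The corresponding notion in the plane is angle rigidity, for which we refer to \cite{DG,HJ}. We know of no earlier combinatorial characterisation of rigidity or of global rigidity in our model for $k\geq2$, and it does not seem to have been known whether global rigidity is the same for all generic realisations of a graph. Our two theorems play the roles of those of Laman \cite{L} and of Jackson and Jord\'an \cite{JJ} for length constraints in the plane.

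For a partition $\pi$ of $E$, let $\Gamma_\pi$ be the bipartite multigraph whose nodes are the parts of $\pi$ and the classes, and in which each $e\in E$ joins its part to its class. Let $\kappa(\pi)$ be the number of components of $\Gamma_\pi$, and put
\[
\val(\pi)=\sum_{B\in\pi}(3|V(B)|-4)+k-\kappa(\pi).
\]
The rigidity matrix in our first theorem is defined in Section \ref{sec:rigid}.

\begin{theorem}\label{local}
The rank of the rigidity matrix of a generic framework $(G,p)$ is the minimum of $\val(\pi)$ over all partitions $\pi$ of $E$, and $(G,p)$ is rigid if and only if this minimum is $3|V|+k-5$. One minimising partition refines all the others, and each of its parts has two vertices or is $2$-connected.
\end{theorem}

We may therefore speak of $G$ being rigid. We call the parts of the finest minimising partition the {\em bodies} of $G$, and write $\Gamma$ for the corresponding graph $\Gamma_\pi$.

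The obstacle to global rigidity which is least easy to see comes from reflections. Reflecting a single line in a vertical plane has the same effect on its direction as a rotation, so a sensor cannot detect the reflection from that line alone. Let $B$ be a 2-connected body. Cutting $B$ along its 2-vertex cuts gives Tutte's decomposition into {\em torsos}, which we recall in Section \ref{sec:torso}. Each edge $h$ of a torso $H$ stands for a set $E_h$ of edges of $B$, and these sets partition $B$. We call a 3-connected torso $H$ a {\em mirror} if no cycle of $\Gamma$ contains edges from two different sets $E_h$, $h\in E(H)$. (Two parallel edges of $\Gamma$ count as a cycle.) Our main result is the following.

\begin{theorem}\label{global}
A generic framework $(G,p)$ is globally rigid if and only if $G$ is rigid, $\Gamma$ is connected, and no body of $G$ has a mirror.
\end{theorem}

In particular global rigidity is a generic property. We will also see that it can be tested in polynomial time.

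As an example, let two cameras observe the same $n$ points, so that $G=K_{2,n}$ with two stars as its classes. For $n=3$ the graph is rigid, but its bodies are single edges and $\Gamma$ is disconnected, so no generic realisation is globally rigid. For $n=4$ there is one body and it has no 3-connected torso, so every generic realisation is globally rigid. The graph $K_7$, with each edge in a class of its own, is a single body and is its own mirror.

Our starting point is the work of Clinch, Jackson and Keevash \cite{CJK} on direction-length frameworks in the plane. They reflect a generic framework, observe that the altered measurements generate the same field as the old ones and so remain generic, and use the fact that generic direction constraints can be solved linearly. We use this idea in Section \ref{sec:realise} to turn a mirror into a second realisation. The transfer of stresses between equivalent generic frameworks is due to Connelly \cite{Con}, and parity arguments for the existence of a second realisation go back to Hendrickson \cite{H}, see also \cite{GHT}. We write the constraints as monomials in linear forms, as in \cite{Be,ADT}, and our use of rational subspaces is in the spirit of Draisma, Rau and Yuen \cite{DRY}. The proof of uniqueness relies on an irreducibility theorem of Denham, Schulze and Walther \cite{DSW}.

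Section \ref{sec:prelim} contains background material, and Theorem \ref{local} is proved in Section \ref{sec:stress}. Section \ref{sec:realise} shows that the conditions in Theorem \ref{global} are necessary, and Sections \ref{sec:crit} and \ref{sec:proof} show that they are sufficient. We describe the algorithm in Section \ref{sec:alg} and end with some remarks in Section \ref{sec:close}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rigidity}\label{sec:rigid}

We describe $p=(p_1,p_2,p_3)$ by the maps $x=p_1+ip_2$, $y=p_1-ip_2$ and $z=p_3$ from $V$ to $\C$. Their values are algebraically independent when $p$ is generic. Orient the edges arbitrarily. A map $x:V\to\C$ gives a vector in $\C^E$, also written $x$, with $x_e=x(u)-x(v)$ for $e=uv$. Let $L$ be the space of all such vectors. Orthogonality refers to the standard bilinear form, so $L^\perp$ is the space of {\em flows}.

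Vectors are multiplied and divided coordinatewise. We write $1_F$ for the indicator vector of $F\subseteq E$, and put $w(F)=\sum_{e\in F}w_e$ and $x^m=\prod_e x_e^{m_e}$ for $m\in\Z^E$. Let $C$ be the space of vectors which are constant on each class. If no $x_e$ is zero we put $A_x=\{\xi/x:\xi\in L\}$. We say that $x$ is {\em critical} for $w\in\C^E$ if $w\perp A_x$, or equivalently if $w/x$ is a flow.

Let $p$ be generic, and let $q$ be described by $x',y',z'$. The two frameworks are equivalent exactly when $x'/z'=\zeta x/z$ for some $\zeta\in C$ whose entries have modulus one. In this case they give the same values to the functions
\[
\mu^{m,n}=x^{m+n}y^{m-n}z^{-2m},\qquad m\in\Z^E,\ n\in\Z^E\cap C^\perp,
\]
and the converse holds when $q$ is close to $p$. The {\em rigidity matrix} $R(G,p)$ is the $2|E|\times(3|V|+k)$ matrix of the linearised equations
\[
\dot x/x+\dot y/y-2\dot z/z=0,\qquad \dot x/x-\dot y/y-2t=0
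\]
in the unknowns $\dot x,\dot y,\dot z:V\to\C$ and $t\in C$. The similarities contribute a 5-dimensional subspace of its kernel, and the Jacobian of the functions $\mu^{m,n}$ has rank equal to $\rank R(G,p)-k$. The constant rank theorem shows, as in \cite{AR}, that $(G,p)$ is rigid if and only if $\rank R(G,p)=3|V|+k-5$.

\begin{lemma}\label{parallel}
Let $(G,p)$ be generic and rigid. If $(G,q)$ is equivalent to $(G,p)$ with the same rotation for every class, then the two frameworks are similar.
\end{lemma}

\begin{proof}
We may assume that the rotation is the identity. Then $(x',y',z',0)$ is in the kernel of $R(G,p)$. The vectors in this kernel with $t=0$ are spanned by the translations and $(x,y,z,0)$.
\end{proof}

A {\em stress} is a vector in the cokernel of $R(G,p)$, that is, a pair $(\sigma,\tau)\in\C^E\times\C^E$ with
\[
\sigma+\tau\perp A_x,\qquad \sigma-\tau\perp A_y,\qquad \sigma\perp A_z,\qquad \tau\perp C.
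\]

\subsection{Field extensions and derivations}

We write $\td$ for transcendence degree, over $\Q$ unless another field is named. A subspace of $\C^n$ is {\em rational} if it is spanned by rational vectors. The {\em hull} of a set of vectors is the smallest rational subspace containing it. A point of a subspace $W$ defined over a field $K$ is {\em generic in $W$ over $K$} if its coordinates have transcendence degree $\dim W$ over $K$.

A derivation of $\C$ may be prescribed freely on algebraically independent numbers. In particular, if $x$ is generic then $A_x$ is the set of vectors $\partial x/x$, where $\partial$ is a derivation. A derivation which vanishes on a field also vanishes on its algebraic closure. We also need the following standard form of the Jacobian criterion.

\begin{lemma}\label{jacobi}
Let $K$ be a subfield of $\C$ and $f\in(\C^*)^n$. The vectors $w\in\C^n$ with $w\perp\partial f/f$ for all derivations $\partial$ vanishing on $K$ form a space of dimension $n-\td[K(f):K]$. This space has a basis with entries in $K(f)$.
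\end{lemma}

For a rational subspace $W\subseteq\C^E$ let $x^W=\{x^m:m\in W\cap\Z^E\}$. For generic $x$ put
\[
\rho(W)=\td\Q(x^W)=\dim W-\dim(W\cap A_x^\perp).
\]
The next lemma is due to Ax \cite{Ax}. We include its short proof.

\begin{lemma}\label{ax}
Let $K$ be a subfield of $\C$, $f\in(\C^*)^n$ and $X\subseteq K^n$. Suppose that $X\perp\partial f/f$ for all derivations $\partial$ vanishing on $K$. Then $f^m$ is algebraic over $K$ for every integer vector $m$ in the hull of $X$.
\end{lemma}

\begin{proof}
Suppose that $f^m$ is transcendental. Extend it to a transcendence basis of $K(f)$ over $K$, and let $K'$ be generated over $K$ by the other members of the basis. Then $K(f)$ is a function field of one variable over $K'$. Let $\nu$ be the valuation at a zero of $f^m$. For $w\in X$ the differential $\sum w_i\,df_i/f_i$ is zero, and its residue at $\nu$ is $\sum w_i\nu(f_i)$. Thus the integer vector $(\nu(f_i))_i$ is orthogonal to $X$ but not to $m$, a contradiction.
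\end{proof}

\subsection{Torsos}\label{sec:torso}

Let $B$ be a 2-connected graph. Tutte \cite{T} showed that $B$ can be built in a canonical way from a tree of graphs, its {\em torsos}, each of which is a cycle, a set of parallel edges, or a 3-connected simple graph. Adjacent torsos share one {\em virtual} edge, and $B$ is obtained by gluing along the virtual edges and then deleting them. For an edge $h$ of a torso $H$, let $E_h=\{h\}$ if $h$ is not virtual, and otherwise let $E_h$ consist of the edges of $B$ in the torsos beyond $h$. The sets $E_h$ partition $B$, and $E_h$ meets the rest of $B$ only in the ends of $h$. For a vector $w$ we define $w^H\in\C^{E(H)}$ by $w^H_h=w(E_h)$.

\begin{lemma}\label{torso}
Let $x,x':V(B)\to\C$ be injective, and put $r_h=x'_h/x_h$ for every edge $h$ of every torso.\\
(a) If $x$ is critical for $w$ on $B$, then it is critical for $w^H$ on each torso $H$.\\
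(b) If $m\in\Z^B$ and $m(B)=0$, then $r^m=\prod_H r^{m^H}$.
\end{lemma}

\begin{proof}
(a) Let $\alpha_h$ be the net amount which the flow $w/x$ sends through $E_h$ from one end of $h$ to the other. Then $\alpha$ is a flow on $H$, and summation by parts gives $w(E_h)=x_h\alpha_h$.

(b) A virtual edge occurs in two factors, with opposite exponents.
\end{proof}

\subsection{Two results from algebraic geometry}

The first result follows from the purity of the branch locus and the fact that affine space is simply connected in characteristic zero, see \cite{SGA}.

\begin{theorem}\label{purity}
A finite extension of the function field of an affine space over $\Qb$ is trivial if it is unramified over every irreducible hypersurface of that space.
\end{theorem}

For $\omega\in\C^E$ put $Z(\omega)=\{\xi\in L:\omega\xi\in L^\perp\}$. This is the kernel of the bilinear form $\sum_e\omega_e\xi_e\xi'_e$ on $L$. Denham, Schulze and Walther proved that the second degeneracy scheme of this form is integral whenever $L$ represents a 3-connected matroid. We need the following case.

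\begin{theorem}[\cite{DSW}]\label{dsw}
For a $3$-connected simple graph, the variety $\{\omega:\dim Z(\omega)\geq2\}$ is irreducible.
\end{theorem}

\section{Stresses and bodies}\label{sec:stress}

In this section $(G,p)$ is generic, $\Omega$ is its space of stresses, and $\cH$ is the hull of $\Omega$. We will determine $\cH$ and deduce Theorem \ref{local}. For a rational subspace $W\subseteq\C^E$ put $W^\circ=W\cap C^\perp$ and
\[
\delta(W)=\dim W+\dim W^\circ-3\rho(W).
\]
The first three conditions in the definition of a stress each impose at most $\rho(W)$ linear equations on $W\oplus W^\circ$, so
\begin{equation}\label{lower}
\dim\Omega\geq\dim\big(\Omega\cap(W\oplus W^\circ)\big)\geq\delta(W).
\end{equation}

\begin{lemma}\label{hull}
The maximum of $\delta$ is $\dim\Omega$. It is attained by a unique smallest subspace $W$, and $\cH=W\oplus W^\circ$. Furthermore, there is a stress $(\sigma,\tau)$ which is generic in $\cH$ over $\Q$ and for which $\sigma$ is generic in $W\cap A_z^\perp$ over $\Q(z)$.
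\end{lemma}

\begin{proof}
Complex conjugation exchanges $x$ and $y$, so it acts as a reflection in a vertical plane. It shows that $(\bar\sigma,-\bar\tau)$ is a stress whenever $(\sigma,\tau)$ is. Hence $\cH=U\oplus U'$ for rational subspaces $U\subseteq\C^E$ and $U'\subseteq C^\perp$. Put $W=U+U'$.

Let $K$ be generated by the numbers $\mu^{m,n}$ with $(m,n)\in\cH$. The stresses are the linear relations between their logarithmic derivatives. By Lemma \ref{jacobi}, $\Omega$ has a basis with entries in $K$, and $\td K=\dim\cH-\dim\Omega$. As $(\sigma,\tau)$ runs through this basis, the vectors $\sigma+\tau$, $\sigma-\tau$ and $\sigma$ have hulls $W$, $W$ and $U$, respectively. By Lemma \ref{ax}, the extension $\Q(x^W,y^W,z^U)$ of $K$ is algebraic. Therefore
\[
\dim\Omega=\dim U+\dim U'-2\rho(W)-\rho(U).
\]
Comparing this with (\ref{lower}) gives
\[
\dim(U\cap A_x^\perp)+\dim U'\geq\dim(W\cap A_x^\perp)+\dim W^\circ.
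\]
Each space on the left is contained in the corresponding space on the right, so they are equal. Thus $U'=W^\circ$, and $\sigma+\tau\in U$ for every stress, which gives $U=W$. It follows that $\cH=W\oplus W^\circ$, $\td K=3\rho(W)$ and $\dim\Omega=\delta(W)$. If $W'$ also maximises $\delta$ then $\Omega\subseteq W'\oplus W'^\circ$ by (\ref{lower}), and so $W\subseteq W'$.

Let $(\sigma,\tau)$ be a linear combination of our basis whose coefficients $\lambda_j$ are algebraically independent over $\Q(x,y,z)$. Its hull is $\cH$. By Lemma \ref{ax}, the sets $x^W,y^W,z^W$ are algebraic over $\Q(\sigma,\tau)$. The same then holds for $K$, and hence for the $\lambda_j$. Thus
\[
\td\Q(\sigma,\tau)\geq3\rho(W)+\dim\Omega=\dim\cH,
\]
so $(\sigma,\tau)$ is generic in $\cH$. In particular $\sigma$ has transcendence degree at least $\dim W-\rho(W)$ over $\Q(z^W)$. Its entries lie in the field generated by $z^W$, $x$, $y$ and the $\lambda_j$, so it has the same transcendence degree over $\Q(z)$. This proves the last assertion.
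\end{proof}

From now on $W$ and $(\sigma,\tau)$ are as in Lemma \ref{hull}, and $W_z=W\cap A_z^\perp$. We say that a set $F\subseteq E$ {\em splits} if $1_FW_z\perp A_z$. This property is unchanged when $z$ is replaced by any other generic map from $V$ to $\C$.

\begin{lemma}\label{split}
If $F$ splits then $1_FW\subseteq W$.
\end{lemma}

\begin{proof}
By Lemma \ref{jacobi}, $W_z$ has a basis with entries in $\Q(z^W)$. Its hull is $W$, since it contains $\sigma$. Lemma \ref{ax} now shows that $z^{1_FW}$ is algebraic over $\Q(z^W)$. Hence $\rho(W+1_FW)=\rho(W)$, and the lemma follows because $W$ maximises $\delta$.
\end{proof}

Thus $F$ splits if and only if $1_FW_z\subseteq W_z$, and so the splitting sets are closed under complements and intersections. Let $\pi$ be the partition of $E$ into minimal non-empty splitting sets, and let $P$ be the space of vectors which are constant on each part of $\pi$. The restriction of a flow to a block of a graph is a flow, so each part has two vertices or is 2-connected.

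\begin{lemma}\label{structure}
We have $W=P^\perp$ and $\rho(W)=\sum_{B\in\pi}(|V(B)|-2)$.
\end{lemma}

\begin{proof}
We first reduce to the case when the parts are vertex-disjoint. Let $\hat G$ be the disjoint union of the parts of $\pi$, with the same edge set and classes as $G$. Both $W$ and $W_z$ are direct sums of subspaces supported on the parts. Hence $\rho(W)$, and the sets which split with respect to $W$, are the same in $\hat G$ as in $G$. For any other subspace, passing to $\hat G$ can only increase $\rho$ and so can only decrease $\delta$. It follows that $W$ is also the smallest maximiser of $\delta$ for $\hat G$, and we may assume that $G=\hat G$.

Now $P\subseteq A_z$, so $\sigma\perp P$, and hence $P$ is contained in $S=W^\perp$. Put $N_z=A_z\cap S$. This is the set of vectors $\partial z/z$ for derivations $\partial$ vanishing on $z^W$. Let
\[
d=\dim N_z/P=\rho(P^\perp)-\rho(W),\qquad s=\dim S/P,\qquad s'=\dim(S+C)/(P+C).
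\]
The inequality $\delta(P^\perp)\leq\delta(W)$ reads
\begin{equation}\label{cost}
s+s'\leq3d.
\end{equation}
Since $\rho(P^\perp)=\sum_B(|V(B)|-2)$, it will suffice to show that $d=0$. Choose $x^*,z^*:V\to\C$ such that the values of $x,y,z,x^*,z^*$ are algebraically independent.

\begin{claim}\label{meet}
$N_z\cap N_{z^*}=P$.
\end{claim}

\begin{proof}
Put $K=\Q(z^W)$ and $r=z^*/z$. As $\partial$ runs through the derivations vanishing on $K$, the vector $\partial r/r$ runs through $A_{z^*}+N_z$. Hence $X=(A_{z^*}+N_z)^\perp$ has a basis with entries in $K(r)$. Let $Y$ be the hull of $X$. Since $X\perp A_{z^*}$, Lemma \ref{ax} shows that $(z^*)^Y$ is algebraic over $K(r)$. If $a\in N_z\cap N_{z^*}$, then a derivation with $\partial z/z=\partial z^*/z^*=a$ vanishes on $K(r)$, and so $a\in Y^\perp$.

It remains to show that every rational vector $b\in Y^\perp$ lies in $P$. Since $b\in A_{z^*}+N_z$, there is a derivation $\partial$ which vanishes on $K$ and has $\partial r=br$. Let $w\in W_z$ have entries in $K$. Then $\sum_e w_er_e=0$, as $r\in A_z$. Applying $\partial$ repeatedly gives $\sum_e w_eb_e^jr_e=0$ for all $j\geq0$. Thus $\sum_{e\in F}w_ez_e^*/z_e=0$ for each level set $F$ of $b$. As $z^*$ is generic over $\Q(z)$, this means that $1_Fw\perp A_z$. Such vectors $w$ span $W_z$, so $F$ splits. Hence $b\in P$.
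\end{proof}

Suppose that $d>0$. By the claim, $N_z+N_{z^*}$ and $N_x+N_{x^*}$ each give a subspace of dimension $2d$ in the $s$-dimensional space $S/P$. The subspace $S\cap(P+C)$ has codimension $s'$ in $S$. By (\ref{cost}), the three subspaces meet in dimension at least $4d-s-s'\geq d$ modulo $P$. We can therefore choose
\[
t\in C\cap(N_z+N_{z^*})\cap(N_x+N_{x^*})
\]
and edges $e,f$ in the same part of $\pi$ with $t_e\neq t_f$. We will use $t$ to find a splitting set which separates $e$ from $f$.

Put $g=z/z^*$ and $g'=x/x^*$. Let $K_0$ be generated by $(x^*)^W$, $y^W$, $(z^*)^W$, the entries of $g'/g^2$, and the ratios of entries of $g$ which belong to the same class. By the choice of $t$, there is a derivation which vanishes on $(x^*)^W$, $y^W$ and $(z^*)^W$, and has $\partial g/g=t$ and $\partial g'/g'=2t$. It vanishes on $K_0$ but not on $g_e/g_f$, so $g_e/g_f$ is transcendental over $K_0$.

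Hence there is a valuation $\nu$ of $\C$ which is trivial on $K_0$ and has $\nu(g_e)<\nu(g_f)$. Its value group is divisible, so we can choose $\lambda\in\C^*$ such that $\nu(\lambda g_e)<0<\nu(\lambda g_f)$ and no entry of $\lambda g$ has valuation zero. Let $F$ be the set of edges on which $\lambda g$ has negative valuation. Then $F$ is a union of classes, $e\in F$ and $f\notin F$.

Let $\tilde x,\tilde z\in\C^E$ agree with $x,z$ on $F$, and with $x^*,z^*$ elsewhere. Up to factors which are congruent to $1$ modulo the maximal ideal of $\nu$, the entries of $x^*+\lambda^2x$ and $z^*+\lambda z$ are those of $\lambda^2\tilde x$ and $\lambda\tilde z$ on $F$, and those of $\tilde x$ and $\tilde z$ elsewhere. Let $(m,n)\in\cH$ be an integer vector. As $n$ sums to zero on each class,
\[
\mu^{m,n}(\tilde x,y,\tilde z)=\mu^{m,n}(x^*,y,z^*)\,(g'/g^2)^{1_F(m+n)}\,g^{2\cdot1_Fn}\in K_0 .
\]
Since $n(F)=0$, the powers of $\lambda$ cancel, and this element of $K_0$ is the residue of $\mu^{m,n}(x^*+\lambda^2x,\,y,\,z^*+\lambda z)$.

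Any polynomial relation over $\Q$ between the numbers $\mu^{m,n}(x,y,z)$ is an identity. It therefore holds at $(x^*+\lambda^2x,\,y,\,z^*+\lambda z)$ and, on taking residues, at $(\tilde x,y,\tilde z)$. It follows that the Jacobian of the functions $\mu^{m,n}(\tilde x,y,\tilde z)$, $(m,n)\in\cH$, with respect to $x,x^*,y,z,z^*$ has rank at most $3\rho(W)$ wherever it is defined.

Evaluate this Jacobian at $x^*=x$, $z^*=z$. The variations which preserve these two equalities already have an image of dimension $3\rho(W)$, so they give the whole image. In logarithmic coordinates this image is orthogonal to $(\sigma,\tau)$. Varying $z$ alone, we deduce that $\sigma\perp1_FA_z$. Since $\sigma$ is generic in $W_z$ over $\Q(z)$, the set $F$ splits. This is impossible, because $e$ and $f$ lie in the same part of $\pi$. Hence $d=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $\pi'$ be any partition of $E$, and let $W'$ be the space of vectors which sum to zero on each of its parts. Then $\dim W'=|E|-|\pi'|$. The space $W'^\circ$ is the cycle space of $\Gamma_{\pi'}$, and has dimension $|E|-|\pi'|-k+\kappa(\pi')$. Also $\rho(W')\leq\sum_{B\in\pi'}(|V(B)|-2)$, since the monomials are unchanged by translating or scaling each part separately. By (\ref{lower}),
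\[
\rank R(G,p)=2|E|-\dim\Omega\leq2|E|-\delta(W')\leq\val(\pi').
\]
Lemmas \ref{hull} and \ref{structure} give equality for $\pi'=\pi$. If equality holds for $\pi'$, then $W'$ maximises $\delta$, so $W\subseteq W'$ and $\pi$ refines $\pi'$.
\end{proof}

Thus the parts of $\pi$ are the bodies of $G$, and $W^\circ$ is the cycle space of $\Gamma$.

\section{Realisations with given bodies}\label{sec:realise}

Suppose that $G$ is rigid, and let $\Gamma_1,\dots,\Gamma_l$ be the components of $\Gamma$. A {\em placement} consists of a map $V(B)\to\R^3$ for each body $B$. These maps need not agree on common vertices. We will ask when a placement can be assembled into a realisation of $G$.

Fix an edge $e_B$ in each body $B$, an end $u_B$ of $e_B$, and a body $B_j$ in each $\Gamma_j$. Consider placements in which all $x_{e_B}$ and $z_{e_B}$ are non-zero, and put $\xi_B=x_{e_B}/z_{e_B}$. The {\em data} of such a placement are:
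\begin{enumerate}
\item[(D1)] the complex number $(x(v)-x(u_B))/x_{e_B}$ and the real number $(z(v)-z(u_B))/z_{e_B}$, for each body $B$ and each $v\in V(B)$ not incident with $e_B$;
\item[(D2)] the complex number $\xi_B/\xi_{B_j}$, for each $j$ and each body $B\neq B_j$ of $\Gamma_j$;
\item[(D3)] the real numbers $\theta_j=|\xi_{B_j}|^2$, for $1\leq j\leq l$.
\end{enumerate}
Two placements have the same data exactly when they are similar on each body, with one rotation serving for all bodies in the same component of $\Gamma$. In particular, realisations of $G$ with the same data are equivalent. By Theorem \ref{local}, the number of real coordinates in the data is
\[
N=\sum_B(3|V(B)|-4)-l=3|V|-5.
\]

We can apply the same construction with $E$ as a single part. This identifies the similarity classes of maps $V\to\R^3$, in which a fixed edge is neither horizontal nor vertical, with the points of $\R^N$ whose last coordinate $\theta$ is positive. In these coordinates the data of a realisation are given by a rational map $\Phi$ from $\C^N$ to $\C^N$ which is defined over $\Q$. Each $\theta_j$ is the product of $\theta$ and a sum of two squares of rational functions over $\Q$, so
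\begin{equation}\label{sign}
\text{at a generic real point, }\theta_1,\dots,\theta_l\text{ all have the sign of }\theta.
\end{equation}

Since $G$ is rigid, the Jacobian of $\Phi$ is generically non-singular. Let $D$ be the degree of $\Phi$. Every generic point of $\C^N$ has $D$ preimages, and these are generic. If the point is real, then its non-real preimages come in conjugate pairs, so the number of real preimages has the parity of $D$.

\begin{lemma}\label{disconnected}
If $G$ is rigid and $\Gamma$ is disconnected, then no generic framework $(G,p)$ is globally rigid.
\end{lemma}

\begin{proof}
By (\ref{sign}), a generic real point with $\theta_1>0>\theta_2$ has no real preimage. Hence $D$ is even, and the data of $p$ have a second real preimage. This has $\theta>0$ by (\ref{sign}), so it gives a framework which is equivalent but not similar to $(G,p)$.
\end{proof}

\begin{lemma}\label{mirror}
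If $G$ is rigid, $\Gamma$ is connected and some body $B$ has a mirror $H$, then no generic framework $(G,p)$ is globally rigid.
\end{lemma}

\begin{proof}
By (\ref{sign}) and Lemma \ref{parallel}, the data of $p$ have exactly one real preimage. Thus $D$ is odd, and every generic real point with $\theta_1>0$ is the data of a realisation of $G$.

We construct a placement $\tilde p$ from $p$, leaving all heights unchanged. Reflect the vertices of $H$ by $x\mapsto\bar x$. This rotates each edge $h$ of $H$ by $\zeta_h=\bar x_h/x_h$. Apply the same rotation to $E_h$, followed by the translation which takes the ends of $h$ to their new positions. This defines $\tilde p$ on $B$. Since $H$ is a mirror, each component of $\Gamma-B$ is joined to $B$ by edges from just one set $E_h$. We rotate all bodies in that component by $\zeta_h$. In passing from $p$ to $\tilde p$, any two edges in the same class have then undergone the same rotation.

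The data of $\tilde p$ are rational functions over $\Q$ of the data of $p$. The converse also holds, since repeating the construction restores $p$. Hence the two sets of data generate the same field, and the data of $\tilde p$ are generic. They are therefore the data of a realisation $q$ of $G$, and $(G,q)$ is equivalent to $(G,p)$. The horizontal projection of any three vertices of $H$ has opposite orientations in $p$ and $q$, so the two frameworks are not similar.
\end{proof}

\section{Critical points on 3-connected graphs}\label{sec:crit}

A stress confines each of $x,y,z$ to a finite set of critical points on each body. We will tell these points apart by the way they branch as the stress varies. Critical points of this kind were studied by Varchenko \cite{V}, and their branch locus by Kayser, Kretschmer and Telen \cite{KKT}.

In this section $H$ is a 3-connected simple graph, and $E$ and $L$ refer to $H$. Let $\cA_H=\{w\in\C^E:w(E)=0\}$. Critical points for $w$, up to scaling, correspond to factorisations $w=x\alpha$ with $x\in L$ and $\alpha\in L^\perp$. Fix an edge $e_0$ and consider the map
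\[
\psi:\{(x,\alpha)\in L\times L^\perp:x_{e_0}=1\}\to\cA_H,\qquad\psi(x,\alpha)=x\alpha,
\]
between affine spaces of dimension $|E|-1$. Suppose that $w$ is generic in $\cA_H$ and has a critical point. Then $\psi$ is generically finite and every preimage of $w$ is generic. Thus the critical points are conjugate over $\Qb(w)$, and their ratios $x_e/x_f$ generate a finite Galois extension $M_H$ of $\Qb(w)$.

\begin{lemma}\label{branch}
The field $M_H$ is ramified over at most one irreducible hypersurface $\cD_H$ of $\cA_H$. For any two distinct edges $e,f$, this hypersurface is not invariant under the translations in the direction $1_e-1_f$.
\end{lemma}

\begin{proof}
Suppose that $M_H$ is ramified over $\cD$. As $M_H$ is the Galois closure of $K=\Qb(x,\alpha)$, some valuation $\nu$ of $K$ lying over $\cD$ is ramified. We have $\nu(w_e)\geq0$ for all $e$.

We first show that all entries of $x$ have the same valuation. Suppose not, and let $I=\{e:\nu(x_e)>\beta\}$ be non-empty and different from $E$. Choose a root in each component of $(V(H),I)$, and let $\xi(v)$ be the difference between the values of $x$ at $v$ and at its root. Then $\nu(\xi_e)>\beta$ for all $e$. The vector $x-\xi$ vanishes on $I$ and is orthogonal to $\alpha$, so
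\begin{equation}\label{resonance}
w(E\sm I)=\sum_{e\notin I}\xi_e\alpha_e=\sum_{e\notin I}(\xi_e/x_e)w_e .
\end{equation}
This has positive valuation, so $\cD$ is the hyperplane $w(E\sm I)=0$. Different nested sets $I$ give different hyperplanes, so $\nu(x_e)$ takes exactly two values. By rescaling $x$ and $\alpha$, we may assume that $e_0\notin I$.

Choose $e_1\in I$, put $\lambda=x_{e_1}$, and take a spanning tree $T$ which contains $e_0$, $e_1$ and a maximal forest of $I$. The following are coordinates for $K$, and all have non-negative valuation:
\[
\lambda,\quad x_e\ (e\in T\sm I,\ e\neq e_0),\quad x_e/\lambda\ (e\in T\cap I,\ e\neq e_1),
\]
\[
\alpha_e\ (e\notin T\cup I),\quad\lambda\alpha_e\ (e\in I\sm T).
\]
The fundamental cycle of an edge of $I\sm T$ lies in $I$. Hence each $\alpha_e$ with $e\notin I$ is a linear function of the coordinates of the fourth kind, and each $w_e$ is a polynomial in the coordinates. The centre of $\nu$ on this coordinate space lies in the hyperplane $\lambda=0$ and dominates $\cD$, so $\nu$ is the order of vanishing along $\lambda=0$. By (\ref{resonance}), $w(E\sm I)$ is the product of $\lambda$ and a non-zero polynomial in the other coordinates. Thus $\nu$ is unramified, a contradiction.

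We now know that $\nu(x_e)=0$ and $\nu(\alpha_e)\geq0$ for all $e$. Hence $\nu$ is the order of vanishing along an irreducible hypersurface $R$ in the domain of $\psi$. At a general point of $R$, all $x_e$ are non-zero and $d\psi$ is singular. Since $R$ dominates $\cD$, the image of $d\psi$ is the tangent space of $\cD$, and its kernel has dimension one. Putting $\omega=\alpha/x$, we can identify this kernel with $\{\xi\in Z(\omega):\xi_{e_0}=0\}$. As $x\in Z(\omega)$, we have $\dim Z(\omega)=2$.

The set $\Delta=\{\omega:\dim Z(\omega)=2\}$ is irreducible by Theorem \ref{dsw}. Let $R'$ be the set of pairs $(x,\omega x)$ such that $\omega\in\Delta$, $x\in Z(\omega)$, $x_{e_0}=1$ and no $x_e$ is zero. This is an open subset of a bundle of projective lines over $\Delta$, so it is irreducible. It contains the general point of $R$, and $d\psi$ is singular on it. Hence $R$ is the closure of $R'$, and $\cD$ is unique.

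Finally, if $(x,\omega x)\in R'$ and $\xi\in Z(\omega)$, then $\xi/x$ is orthogonal to every vector $\dot x\alpha+x\dot\alpha$ in the image of $d\psi$. Suppose that $\cD$ is invariant in the direction $1_e-1_f$. Then $\xi_e/x_e=\xi_f/x_f$ for all $\xi\in Z(\omega)$ at a general point of $R'$. Thus the projection of $Z(\omega)$ to $\C^{\{e,f\}}$ has rank at most one for general $\omega\in\Delta$, and hence for all $\omega\in\Delta$. Now take a spanning tree $T$ containing $e$ and $f$, and let $\omega$ be the indicator vector of $T\sm\{e,f\}$. A flow supported on a forest is zero, so $Z(\omega)$ consists of the vectors of $L$ which vanish on $T\sm\{e,f\}$. This space projects isomorphically to $\C^{\{e,f\}}$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{global}}\label{sec:proof}

A globally rigid framework is rigid, so necessity follows from Lemmas \ref{disconnected} and \ref{mirror}. For sufficiency, suppose that $G$ is rigid, that $\Gamma$ is connected and that no body has a mirror. Let $(G,p)$ be generic, and let $(G,q)$ be an equivalent framework, described by $x',y',z'$.

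The common values of the functions $\mu^{m,n}$ at $p$ and $q$ have transcendence degree $3|V|-5$, as $G$ is rigid. They are rational functions of the $3|V|-5$ coordinates of the similarity class of $q$ from Section \ref{sec:realise}, so these coordinates are algebraically independent. After applying a similarity, we may therefore assume that $q$ is generic. The stresses of a generic framework are the linear relations between the logarithmic derivatives of the numbers $\mu^{m,n}$, so $(G,p)$ and $(G,q)$ have the same stresses. Let $(\sigma,\tau)$ be the stress given by Lemma \ref{hull}. Then $K=\Qb(\sigma,\tau)$ is the function field of the affine space $\cH$.

\begin{claim}\label{constant}
Each of $x'/x$, $y'/y$ and $z'/z$ is constant on each body $B$.
\end{claim}

\begin{proof}
This is clear if $B$ has two vertices, so assume that $B$ is 2-connected. Write $r_1=x'/x$, $r_{-1}=y'/y$ and $r_0=z'/z$, and extend these ratios to the virtual edges of the torsos of $B$. For a torso $H$ and $i\in\{1,-1,0\}$, define a surjective linear map
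\[
\phi_{H,i}:\cH\to\cA_H,\qquad\phi_{H,i}(m,n)=(m+in)^H,
\]
where $\cA_H$ is the space of vectors on $E(H)$ with sum zero. The set $B$ splits and $\sigma+\tau\in W$. By Lemma \ref{torso}(a), both $x$ and $x'$ are therefore critical on $H$ for the generic vector $\phi_{H,1}(\sigma,\tau)$. The same holds for $y,y'$ with $i=-1$, and for $z,z'$ with $i=0$.

If $H$ is a set of parallel edges then $r_i$ is constant on $H$. This also holds if $H$ is a cycle, because a cycle has only one flow up to scaling. For a 3-connected torso $H$, let $M_{H,i}$ be the field generated over $K$ by the ratios of all critical points for $\phi_{H,i}(\sigma,\tau)$. By Lemma \ref{branch}, it can only be ramified over the irreducible hypersurface $\cD_{H,i}=\phi_{H,i}^{-1}(\cD_H)$ of $\cH$.

We show that these hypersurfaces are distinct. Given $(H,i)\neq(H',j)$, it is enough by Lemma \ref{branch} to find a vector in the kernel of $\phi_{H',j}$ whose image under $\phi_{H,i}$ is a non-zero multiple of $1_h-1_{h'}$, for distinct edges $h,h'$ of $H$.
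\begin{itemize}
\item If $H\neq H'$, take $h$ and $h'$ different from the virtual edge which leads from $H$ towards $H'$. For $e\in E_h$ and $f\in E_{h'}$, the vector $(1_e-1_f,0)$ belongs to $\cH$ by Lemma \ref{structure}, and has the required property.
\item If $H=H'$, we use the fact that $H$ is not a mirror. Some cycle of $\Gamma$ passes through the node $B$ along edges $e\in E_h$ and $f\in E_{h'}$ with $h\neq h'$. Alternating signs around this cycle give a vector $n\in W^\circ$ whose restriction to $B$ is $1_e-1_f$, and we take $(-jn,n)$.
\end{itemize}

Now fix a 3-connected torso $H$, distinct edges $h,h'$ of $H$, and an index $i$. Choose $e\in E_h$ and $f\in E_{h'}$, and put $m=1_e-1_f$. The equivalence of $p$ and $q$ gives $r_1r_{-1}=r_0^2$ on $E$. By Lemma \ref{torso}(b),
\[
\prod_{H'}r_1^{m^{H'}}\,r_{-1}^{m^{H'}}\,r_0^{-2m^{H'}}=1,
\]
where the product is over the 3-connected torsos of $B$. It follows that
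\[
\eta=\big((r_i)_h/(r_i)_{h'}\big)^2
\]
lies both in $M_{H,i}$ and in the compositum of the other fields $M_{H',j}$. The first is unramified away from $\cD_{H,i}$, and the second is unramified over $\cD_{H,i}$. Theorem \ref{purity} now gives $\eta\in K$.

Suppose that $i=1$, the other cases being identical. The field $K$ is purely transcendental over $\Qb(\phi_{H,1}(\sigma,\tau))$, so some $K$-automorphism of $M_{H,1}$ takes the ratios of $x$ on $H$ to those of $x'$. It multiplies $(x_h/x_{h'})^2$ by $\eta$, it fixes $\eta$, and it has finite order. Hence $\eta$ is a root of unity.

This holds for all $h,h'$, so on $H$ the vector $r_1$ is a multiple of a vector $\gamma$ with algebraic entries. Summing $x'$ around a cycle of $H$ gives $\sum\pm\gamma_hx_h=0$. Since $x$ is generic, $\gamma$ is constant on the cycle. Thus $r_1$ is constant on $H$.

We have shown that each $r_i$ is constant on every torso. Adjacent torsos share a virtual edge, so $r_i$ is constant on $B$.
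\end{proof}

We have $x'/z'=\zeta x/z$, where $\zeta$ is constant on each class. By Claim \ref{constant}, $\zeta$ is also constant on each body. As $\Gamma$ is connected, $\zeta$ is constant on $E$, and Lemma \ref{parallel} shows that $(G,q)$ is similar to $(G,p)$.\qed

\section{Algorithmic considerations}\label{sec:alg}

We first explain how to find the bodies. For a submodular function $f$ on the subsets of $E$, let $\hat f(F)$ be the minimum of $\sum_jf(F_j)$ over all partitions of $F$ into non-empty sets $F_j$. This function, the Dilworth truncation of $f$, is again submodular. Its values, together with minimising partitions, can be computed in polynomial time from an oracle for $f$, see \cite[Chapter 48]{S}.

Let $\varepsilon=1/(|E|+1)$, let $c(F)$ be the number of classes which meet $F$, and define the submodular functions
\[
f(F)=3|V(F)|-4-\varepsilon,\qquad g(F)=\hat f(F)+c(F)-1.
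\]
If a partition $\pi$ refines a partition $\pi'$, then $\sum_{F\in\pi'}(c(F)-1)\geq k-\kappa(\pi)$, with equality when $\pi'$ is given by the components of $\Gamma_\pi$. Hence
\[
\hat g(E)=\min_\pi\big(\val(\pi)-\varepsilon|\pi|\big).
\]
A partition attaining this minimum is a minimiser of $\val$ with as many parts as possible. Two nested truncations therefore find the bodies, and decide whether $G$ is rigid.

It remains to check that $\Gamma$ is connected and to look for mirrors. We compute the torsos of each body $B$ by the algorithm of Hopcroft and Tarjan \cite{HT}. A 3-connected torso is a mirror exactly when no component of $\Gamma-B$ is joined to $B$ by edges from two of its sets $E_h$. Thus the conditions of Theorem \ref{global} can be tested in deterministic polynomial time.

\section{Closing remarks}\label{sec:close}

As in \cite{W,CJK}, our direction constraints refer to unoriented lines. One may instead require the scalar multiples in the definition of equivalence to be positive. This does not affect rigidity, so Theorem \ref{local} applies unchanged, and the conditions of Theorem \ref{global} are still sufficient for uniqueness. We do not claim that they are necessary in the oriented model, since the second realisations found in Section \ref{sec:realise} may reverse some edges.

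Our proof of uniqueness makes essential use of the third dimension. The three vectors $\sigma+\tau$, $\sigma-\tau$ and $\sigma$ are each generic on every torso, and their branch loci are distinct unless the torso is a mirror. For the planar angle frameworks of \cite{DG} there is only one such vector, and it is confined to $C^\perp$. It would be interesting to find an analogue of Theorem \ref{global} in that setting.

\end{document}
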